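\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta_\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bd}{{\partial\omega}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

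\begin{document}

\title{The thin-film limit of chiral micromagnetics beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Micromagnetics, Magnetic thin films, Dzyaloshinskii--Moriya interaction, Development by $\Gamma$-convergence, Landau--Lifshitz--Gilbert equation}

\begin{abstract}
We determine how accurately two-dimensional energies describe a ferromagnetic film of thickness $\e$ with bulk Dzyaloshinskii--Moriya interaction (DMI). The cross-section is any bounded Lipschitz domain and the DMI constant is arbitrary. We prove that ground states lie within $O(\e^{3/2})$ of planar fields twisted rigidly through the thickness, and that the energy of such fields gives the minimum up to $O(\e^3)$. Both exponents are optimal. We then continue the $\Gamma$-limit of Davoli, Di Fratta, Praetorius, and Ruggeri to a development with terms of order $\e|\ln\e|$ and $\e$, with no nondegeneracy assumption on the minimizers. The last term requires a Dini condition on the normal, which cannot be dropped. Finally, we show that all weak solutions of the Landau--Lifshitz--Gilbert equation converge at the optimal rate $\e|\ln\e|$ as long as the limiting solution is regular.
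\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chiral effects and finite thickness}

Films cut from crystals without a center of inversion carry skyrmions and other twisted states, which are stabilized by the bulk Dzyaloshinskii--Moriya interaction (DMI). Such films are usually studied through two-dimensional models. This paper determines the error made by these models and the terms that correct it.

We first describe the setting. Let $\omega\subset\R^2$ be a bounded Lipschitz domain with outer normal $n$, let $\kappa\in\R$ be the DMI constant, and set $I:=(-\frac12,\frac12)$ and $\M:=\omega\times I$. The film $\omega\times\e I$ is parametrized by $(\sigma,s)\in\M$ through $(\sigma,s)\mapsto(\sigma,\e s)$. The energy per unit thickness of a magnetization $u=(u',u_3)\in H^1(\M,\Sp)$ is
\begin{equation}\label{eq:Fe}
\F_\e(u):=\frac12\int_\M|\nabla_\e u|^2+\kappa\int_\M\curl_\e u\cdot u-\frac12\int_\M h_\e[u]\cdot u .
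\end{equation}
Here $\nabla_\e:=(\partial_1,\partial_2,\e^{-1}\partial_s)$ and $\curl_\e:=\nabla_\e\times$. The stray field $-h_\e[u]$ is the orthogonal projection in $L^2(\R^3,\R^3)$ of the zero extension of $u$ onto the closure of the fields $\nabla_\e\varphi$, $\varphi\in C_c^\infty(\R^3)$. Thus the last term in \eqref{eq:Fe} equals $\frac12\int_{\R^3}|h_\e[u]|^2$.

Davoli, Di Fratta, Praetorius, and Ruggeri \cite[Theorem~1.1]{DDPR} proved that $\F_\e$ $\Gamma$-converges, weakly in $H^1(\M,\Sp)$, to the functional given on fields independent of $s$ by
\begin{equation}\label{eq:F0}
\F_0(v):=\frac12\int_\omega|\nabla_\omega v|^2+\kappa\int_\omega\curl_\omega v\cdot v+\frac{1+\kappa^2}{2}\int_\omega v_3^2-\frac{\kappa^2}{2}|\omega|,
\end{equation}
where $\nabla_\omega:=(\partial_1,\partial_2)$ and $\curl_\omega:=e_1\times\partial_1+e_2\times\partial_2$. We write $m_0$ for the minimum of $\F_0$ in $H^1(\omega,\Sp)$ and $\Z_0$ for the set of minimizers. The same authors obtained the weak convergence, along subsequences, of solutions of the Landau--Lifshitz--Gilbert (LLG) equation. Neither result comes with a rate. Their simulations show a gap between the two models, which they attribute mainly to the stray field.

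\subsection{State of the art}

For $\kappa=0$, the limit \eqref{eq:F0} goes back to Gioia and James \cite{GJ}. Di Fratta and Slastikov \cite{DS} extended the result of \cite{DDPR} to curved films and general antisymmetric interactions, again at leading order.

The logarithmic edge energy $\int_\bd(v\cdot n)^2$ was identified, for smooth domains and $\kappa=0$, by Carbou \cite{Carbou} and by Kohn and Slastikov \cite{KS}. In regimes where the material parameters degenerate with the thickness, it drives the formation of boundary vortices. Their energy is expanded to second order in \cite{IK} and, with DMI, in \cite{IL}; see also \cite{LO}. The edge density $(v\cdot n)^2-v_3^2$ was obtained by Di Fratta, Muratov, and Slastikov \cite{DMS}, who start from a two-dimensional energy with a regularized edge on a $C^2$ domain. The nonlocal terms of order $\e$ are derived from three dimensions for periodic films in \cite{KMN}. The Fourier formula for the stray field of $s$-independent fields is classical \cite{GC}. The twist of the magnetization across a chiral film is well known in physics \cite{RBB}. We are not aware of a previous higher-order development of \eqref{eq:Fe} for $\kappa\neq0$, or of a sharp error bound for its dimension reduction.

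For the LLG equation, thin-film limits are studied in \cite{KSdyn,Melcher}, the existence of weak solutions with DMI in \cite{Hrkac}, and weak--strong uniqueness on a fixed domain in \cite{DuSu,DIP}.

\subsection{Contributions of the present work}

Let $R(\vartheta)$ be the rotation by the angle $\vartheta$ about $e_3$. We set
\[
(R_\e v)(\sigma,s):=R(\kappa\e s)v(\sigma,s),\qquad \|v\|_\e^2:=\int_\M|v|^2+|\nabla_\e v|^2,\qquad \de:=\e|\ln\e| ,
\]
and we introduce the two-dimensional energy of rigidly twisted fields,
\[
\J_\e(v):=\F_\e(R_\e v),\qquad v\in H^1(\omega,\Sp).
\]
For $f\in L^2(\omega)$ and $g\in L^2(\bd)$, let $\mu:=f\dd\sigma-g\dd\mathcal H^1|_\bd$ and
\[
\I_\e(f,g):=\iint K_\e(|x-y|)\dd\mu(x)\dd\mu(y),\qquad K_\e(r):=\int_I\int_I\frac{\dd s\dd s'}{4\pi\sqrt{r^2+\e^2(s-s')^2}} .
\]
The stray field enters through the quadratic form
\begin{equation}\label{eq:Q}
\Q_\e(v):=\frac12\I_\e(\dv v',v\cdot n)-\frac12\sum_{i=1}^2\I_\e(\partial_iv_3,v_3n_i).
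\end{equation}
Throughout, $\e$ is sufficiently small, and the positive constants $c,C$ depend only on $\omega$ and $\kappa$ unless stated otherwise. Our first result gives the exact order to which the problem is two-dimensional.

\begin{theorem}\label{thm:1}
Let $\omega$ be a bounded Lipschitz domain and $\kappa\in\R$.
\begin{enumerate}
\item[(i)] We have $0\le\min\J_\e-\min\F_\e\le C\e^3$. For every minimizer $u_\e$ of $\F_\e$ there is $v_\e\in H^1(\omega,\Sp)$ such that $\|u_\e-R_\e v_\e\|_\e\le C\e^{3/2}$ and $\J_\e(v_\e)\le\min\F_\e+C\e^3$.
\item[(ii)] Both exponents are optimal for every $\kappa$. If $\omega$ is a polygon, then $\min\J_\e-\min\F_\e\ge c\e^3$, and $\|u_\e-R_\e v\|_\e\ge c\e^{3/2}$ for all minimizers $u_\e$ and all $v\in H^1(\omega,\Sp)$.
\item[(iii)] For every $v\in H^1(\omega,\Sp)$,
\begin{equation}\label{eq:Jexp}
\Big|\J_\e(v)-\F_0(v)-\e\Q_\e(v)-\frac{\kappa(1-\kappa^2)}{24}\e^2\int_\omega\curl_\omega v\cdot v\Big|\le C\e^{5/2}\|v\|_{H^1}^2 .
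\end{equation}
\end{enumerate}
\end{theorem}

By (iii), once $\Q_\e$ is included, the only effect of order $\e^2$ is a renormalization of the DMI constant. The twist lowers it by the fraction $\kappa^2\e^2/24$, and the stray field of the twist raises it by the fraction $\e^2/24$.

Our second result is a development by $\Gamma$-convergence in the sense of \cite{AB}. Let
\[
\F_1(v):=\frac1{4\pi}\int_\bd\big((v\cdot n)^2-v_3^2\big),\qquad m_1:=\min_{\Z_0}\F_1,\qquad \Z_1:=\{z\in\Z_0:\F_1(z)=m_1\}.
\]
The following term is defined under the condition
\begin{equation}\label{eq:D}
\int_\bd\int_\bd\frac{|n(x)-n(y)|^2}{|x-y|}<\infty ,
\end{equation}
which holds for convex domains and for piecewise $C^{1,\gamma}$ Lipschitz domains. Let $L(x)$ be the length of the component of $\bd$ containing $x$, and let $d$ be the arclength distance on $\bd$, with $d=\infty$ between different components. We define $\F_2$ by \eqref{eq:Q} with $\I_\e$ replaced by $\I_0$, where
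\begin{gather*}
4\pi\I_0(f,g):=\int_\omega\!\int_\omega\frac{f(x)f(y)}{|x-y|}-2\int_\omega\!\int_\bd\frac{f(x)g(y)}{|x-y|}-\frac12\int_\bd\!\int_\bd\frac{|g(x)-g(y)|^2}{|x-y|}+\int_\bd\beta g^2,\\
\beta(x):=3+2\ln L(x)+\int_\bd\Big(\frac1{|x-y|}-\frac1{d(x,y)}\Big)\dd\mathcal H^1(y).
\end{gather*}
All $\Gamma$-limits below are sequential and taken in the weak topology of $H^1(\M,\Sp)$.

\begin{theorem}\label{thm:2}
Let $\omega$ be a bounded Lipschitz domain and $\kappa\in\R$.
\begin{enumerate}
\item[(i)] There is $\theta\in(0,1]$ such that, for all minimizers $u_\e$ of $\F_\e$,
\[
\Big|\min\F_\e-m_0-\e\min_{\Z_0}\Q_\e\Big|\le C\de^{1+\theta},\qquad \min_{z\in\Z_0}\|u_\e-R_\e z\|_\e\le C\de^\theta .
\]
\item[(ii)] The functionals $(\F_\e-m_0)/\de$ $\Gamma$-converge to $\F_1$ on $\Z_0$ and to $+\infty$ elsewhere, and $\min\F_\e=m_0+m_1\de+o(\de)$.
\item[(iii)] If \eqref{eq:D} holds, then $(\F_\e-m_0-m_1\de)/\e$ $\Gamma$-converges to $\F_2$ on $\Z_1$ and to $+\infty$ elsewhere. Cluster points of minimizers minimize $\F_2$ on $\Z_1$, and
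\[
\min\F_\e=m_0+m_1\,\e|\ln\e|+\e\min_{\Z_1}\F_2+o(\e).
\]
\item[(iv)] If \eqref{eq:D} fails, $\kappa=0$, and $\omega$ is invariant under a rotation by $\pi/2$, then
\[
(\min\F_\e-m_0-m_1\de)/\e\to-\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\kappa=0$, the set $\Z_0$ consists of the in-plane constants, and on smooth domains (ii) is essentially contained in \cite{Carbou,KS}. For $\kappa\ne0$, the set $\Z_0$ is not known in general, and its elements may be degenerate. A small displacement from $\Z_0$ might then gain more than $\e$ from the term $\de\F_1$. We exclude this by a \L{}ojasiewicz inequality for $\F_0$. The exponent $\theta$ is not explicit in general; it equals $1$ when $\F_0$ grows quadratically away from $\Z_0$.
\end{remark}

\begin{remark}
Condition \eqref{eq:D} can fail for $C^1$ domains. An example is a boundary containing the graph of a function with derivative $\sum_kk^{-2}\cos(2^{2^k}x)$.
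\end{remark}

Our third result concerns the dynamics. Fix $\alpha,T>0$. A \emph{weak solution} of the LLG equation for $\F_\e$ is a map $u\in L^\infty(0,T;H^1(\M,\Sp))$ with $\partial_tu\in L^2((0,T)\times\M)$ such that
\begin{gather}
\int_0^T\!\!\int_\M\partial_tu\cdot\varphi=\int_0^T\Big(\alpha\int_\M\partial_tu\cdot(\varphi\times u)+\mathrm d\F_\e(u)(\varphi\times u)\Big)\dd t,\label{eq:LLG}\\
\F_\e(u(t))+\alpha\int_0^t\!\!\int_\M|\partial_tu|^2\le\F_\e(u(0))\label{eq:EI}
\end{gather}
for all bounded $\varphi\in H^1((0,T)\times\M,\R^3)$ and almost all $t$. The limiting equation is \eqref{eq:LLG} with $\omega$ and $\F_0$ in place of $\M$ and $\F_\e$.

\begin{theorem}\label{thm:3}
Let $p>2$, and let $z\in H^1(0,T;W^{1,p}(\omega,\R^3))$ be an $\Sp$-valued solution of the limiting equation with $z(0)=u^0$. There is an explicit initial layer $Y_\e$, with $\|Y_\e(t)\|_{H^1(\M)}\le C\e e^{-ct/\e^2}$, such that for every weak solution $u_\e$ with $u_\e(0)=u^0$ the field $w:=R_\e^{-1}u_\e-z-Y_\e$ satisfies
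\[
\operatorname*{ess\,sup}_{(0,T)}\|w\|_\e+\|\partial_tw\|_{L^2((0,T)\times\M)}\le C\de .
\]
In particular, $\|u_\e-z\|_{L^\infty(0,T;H^1(\M))}\le C\e|\ln\e|$. The constants may also depend on $\alpha,T,p,z$. The last rate is attained on every $\omega$, already for $\kappa=0$ and constant data.
\end{theorem}

\begin{remark}
The $s$-independent datum is the one considered in \cite{DDPR}. It is not well prepared, because $\F_\e(u^0)\to\F_0(u^0)+\frac{\kappa^2}2\int_\omega|e_3\times u^0|^2$, and the layer $Y_\e$ dissipates the excess. Unlike the two static theorems, Theorem~\ref{thm:3} is conditional. As in \cite{DuSu,DIP}, the existence of the regular solution $z$ is assumed and is not proved here.
\end{remark}

\subsection{Outline}
In Section~\ref{sec:2}, we rewrite the energy in a twisted frame and estimate the stray field. Sections~\ref{sec:3} and~\ref{sec:4} contain the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}. Section~\ref{sec:5} treats the LLG equation.

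\section{The energy in the twisted frame}\label{sec:2}

We identify fields on $\omega$ with $s$-independent fields on $\M$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\M)$, and $\chi$ for the characteristic function of $\omega$. We also set
\[
\|a\|_*^2:=\|a\|^2+\|\nabla_\omega a\|^2,\qquad \bar a:=\int_Ia\dd s,\qquad \tilde a:=a-\bar a .
\]
The map $R_\e$ preserves $\|\cdot\|$ and $\|\cdot\|_*$, and $\|R_\e^{\pm1}a\|_\e\le C\|a\|_\e$. Moreover, $\|\tilde a\|\le\e\|\nabla_\e a\|$ and $\|a\|_\e^2=\|\bar a\|_\e^2+\|\tilde a\|_\e^2$.

Let $E:H^1(\omega)\to H^1(\R^2)$ be a bounded extension operator. We use the inequalities
\begin{equation}\label{eq:trace}
\|v\|_{L^2(\bd)}^2\le C\|v\|_{L^2(\omega)}\|v\|_{H^1(\omega)},\qquad \|(\chi v)(\cdot+h)-\chi v\|_{L^2(\R^2)}^2\le C|h|\,\|v\|_{H^1(\omega)}^2 .
\end{equation}
The first is the standard trace inequality. For $|h|\le1$, the left-hand side of the second is at most $2|h|^2\int|\nabla Ev|^2+2\int_{\{\dist(\cdot,\bd)\le|h|\}}|Ev|^2$, and the last integral is estimated by the trace inequality in Lipschitz charts.

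The deviation of the stray field from its limit is measured by the symmetric form
\[
B_\e(a,b):=-\langle h_\e[a],b\rangle-\int_\M a_3b_3 .
\]

\begin{lemma}\label{lem:B}
For $a,b\in H^1(\M,\R^3)$,
\begin{equation}\label{eq:B}
|B_\e(a,b)|\le C\min\big\{\|a\|\|b\|,\ \e^{1/2}\|a\|_*\|b\|,\ \de\|a\|_*\|b\|_*\big\}.
\end{equation}
There is a positive radial function $\gamma$ with $\int_{\R^2}\gamma=1$ and $\gamma(x)\le C|x|^{-3}$ such that, with $\gamma_\e:=\e^{-2}\gamma(\cdot/\e)$ and for $v,\psi\in H^1(\omega,\R^3)$,
\begin{equation}\label{eq:B2}
B_\e(v,v)=2\e\Q_\e(v),\qquad B_\e(v,s\psi)=\frac\e{12}\int_\omega\psi'\cdot\gamma_\e*\nabla(\chi v_3)+\psi_3\,\gamma_\e*\dv(\chi v').
\end{equation}
\end{lemma}

\begin{proof}
In the unscaled variables, $B_\e$ corresponds to the Fourier multiplier $k\otimes k/|k|^2-e_3\otimes e_3$, with $k=(\xi,\zeta)\in\R^2\times\R$. The inverse transforms in $\zeta$ of $|k|^{-2}$ and $\zeta|k|^{-2}$ are $e^{-|\xi||x_3|}/(2|\xi|)$ and $\frac i2\sgn(x_3)e^{-|\xi||x_3|}$. Let $\hat a$ be the unitary Fourier transform in $\sigma$ of $\chi a$. After rescaling,
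\begin{equation}\label{eq:Fourier}
B_\e(a,b)=\int_{\R^2}\int_I\int_I\frac t2e^{-t|s-s'|}\big(\nu\cdot\hat a(\xi,s')\big)\big(\nu\cdot\overline{\hat b(\xi,s)}\big)\dd s\dd s'\dd\xi ,
\end{equation}
where $t:=\e|\xi|$, $\nu:=\xi/|\xi|+i\sgn(s-s')e_3$, and the dot product is bilinear. Schur's test gives
\[
|B_\e(a,b)|\le2\int_{\R^2}\min\{t,1\}\,\|\hat a(\xi)\|_{L^2(I)}\|\hat b(\xi)\|_{L^2(I)}\dd\xi .
\]
Averaging the second inequality in \eqref{eq:trace} over $|h|\le1/r$, we find
\[
S(r):=\int_{|\xi|>r}\|\hat a(\xi)\|_{L^2(I)}^2\dd\xi\le\frac{C}{1+r}\|a\|_*^2 .
\]
Hence
\begin{align*}
\int\min\{t,1\}\|\hat a\|_{L^2(I)}^2&=\e\int_0^{1/\e}S(r)\dd r\le C\de\|a\|_*^2,\\
\int\min\{t,1\}^2\|\hat a\|_{L^2(I)}^2&=2\e^2\int_0^{1/\e}rS(r)\dd r\le C\e\|a\|_*^2 .
\end{align*}
The Cauchy--Schwarz inequality now yields \eqref{eq:B}.

In $B_\e(v,v)$, the terms of \eqref{eq:Fourier} containing $\sgn(s-s')$ cancel. Since $e^{-r|\xi|}/(2|\xi|)$ is the symbol of convolution with $1/(4\pi\sqrt{|x|^2+r^2})$, the remaining terms give $2\e\Q_\e(v)$. In $B_\e(v,s\psi)$, only the terms containing $\sgn(s-s')$ survive, and
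\[
\int_I\int_Is\sgn(s-s')e^{-t|s-s'|}=\frac16\phi_0(t),\qquad\phi_0(t):=3\int_I\int_I|s-s'|e^{-t|s-s'|}.
\]
As $\phi_0(0)=1$, the function $\phi_0(|\xi|)$ is the symbol of an average $\gamma$ of the Poisson kernels $r/(2\pi(|x|^2+r^2)^{3/2})$, $0<r<1$. This proves \eqref{eq:B2}.
\end{proof}

Let $H_\e$ be the operator on $L^2(\M,\R^3)$ defined by $\langle H_\e a,b\rangle=B_\e(R_\e a,R_\e b)$. Set $c_i(s):=R(-\kappa\e s)e_i-e_i$, so that $|c_i|\le C\e$, and define
\begin{align*}
A(a,b)&:=\int_\M\nabla_\omega a:\nabla_\omega b+\kappa(\curl_\omega a\cdot b+a\cdot\curl_\omega b)+(1+\kappa^2)a_3b_3,\\
P_\e(a,b)&:=\kappa\sum_{i=1}^2\int_\M\big((c_i\times\partial_ia)\cdot b+(c_i\times\partial_ib)\cdot a\big)+\langle H_\e a,b\rangle,\\
A_\e(a,b)&:=A(a,b)+\e^{-2}\langle\partial_sa,\partial_sb\rangle+P_\e(a,b).
\end{align*}
Note that $\F_0(v)=\frac12A(v,v)-\frac{\kappa^2}2|\omega|$.

\begin{proposition}\label{prop:A}
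For $a,b\in H^1(\M,\R^3)$ and $v\in H^1(\omega,\R^3)$, with $\F_\e$ defined by \eqref{eq:Fe},
\begin{gather}
\F_\e(R_\e a)=\tfrac12A_\e(a,a)-\tfrac{\kappa^2}2\|a\|^2,\qquad A_\e(a,a)\ge\tfrac12\|\nabla_\e a\|^2-4\kappa^2\|a\|^2,\label{eq:A}\\
|P_\e(a,b)|\le C\de\|a\|_*\|b\|_*,\qquad|A_\e(v,\tilde b)|\le C\e^{3/2}\|v\|_{H^1}\|\tilde b\|_\e .\label{eq:P}
\end{gather}
\end{proposition}

\begin{proof}
For $u=R_\e a$, we have $\e^{-1}\partial_su-\kappa e_3\times u=R_\e\e^{-1}\partial_sa$. Therefore
\[
|\e^{-1}\partial_su|^2+2\kappa(e_3\times\e^{-1}\partial_su)\cdot u=|\e^{-1}\partial_sa|^2+\kappa^2a_3^2-\kappa^2|a|^2 .
\]
Also, $(e_i\times\partial_iu)\cdot u=((e_i+c_i)\times\partial_ia)\cdot a$ for $i=1,2$. This gives the identity in \eqref{eq:A}. The inequality follows from Young's inequality and the positivity of the stray field energy.

The first bound in \eqref{eq:P} follows from \eqref{eq:B}. Since $\tilde b$ has zero mean in $s$, we have $A_\e(v,\tilde b)=P_\e(v,\tilde b)$. An integration by parts gives
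\begin{equation}\label{eq:ibp}
A_\e(v,\tilde b)=\kappa\sum_{i=1}^2\Big(2\int_\M(c_i\times\partial_iv)\cdot\tilde b+\int_{\bd\times I}n_i(c_i\times\tilde b)\cdot v\Big)+\langle H_\e v,\tilde b\rangle .
\end{equation}
We have $\|\tilde b\|\le\e\|\tilde b\|_\e$ and, by \eqref{eq:trace}, $\|\tilde b\|_{L^2(\bd\times I)}\le C\e^{1/2}\|\tilde b\|_\e$. By \eqref{eq:B}, $\|H_\e v\|\le C\e^{1/2}\|v\|_{H^1}$. The second bound follows.
\end{proof}

Averaging $c_i$ over $I$ and setting $\kappa_\e:=\frac2\e\sin\frac{\kappa\e}2=\kappa-\frac{\kappa^3\e^2}{24}+O(\e^4)$, we obtain
\begin{equation}\label{eq:J}
\J_\e(v)=\F_0(v)+(\kappa_\e-\kappa)\int_\omega\curl_\omega v\cdot v+\frac12\langle H_\e v,v\rangle .
\end{equation}

\section{The optimal reduction: Proof of Theorem~\ref{thm:1}}\label{sec:3}

We begin with the higher integrability of two-dimensional minimizers. The argument is that of Hardt, Kinderlehrer, and Lin \cite{HKL}. We give it in order to track the exponent.

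\begin{lemma}\label{lem:reg}
There is $p\in(2,4)$, depending only on $\omega$, with the following property. Let $|k|\le|\kappa|$, let $H$ be bounded and self-adjoint on $L^2(\omega,\R^3)$, and let $f\in L^2(\omega,\R^3)$. If $v$ minimizes
\[
\mathcal E(v):=\int_\omega\frac12|\nabla v|^2+k\curl_\omega v\cdot v+\frac12Hv\cdot v+f\cdot v
\]
in $H^1(\omega,\Sp)$, then $\|v\|_{W^{1,p}}$ is bounded in terms of $\omega,\kappa,\|H\|,\|f\|$. Moreover, for all $\varphi\in H^1(\omega,\R^3)$,
\begin{equation}\label{eq:EL}
\mathrm d\mathcal E(v)\varphi=\int_\omega\lambda\,v\cdot\varphi,\qquad\lambda:=|\nabla v|^2+2k\curl_\omega v\cdot v+(Hv+f)\cdot v\in L^{p/2}(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with a constant bounds $v$ in $H^1$. Fix $x\in\overline\omega$, $0<\rho<r$, and $b\in\R^3$. Write $\omega_r:=\omega\cap B_r(x)$, and let $\zeta\in C_c^\infty(B_r(x))$ be a standard cutoff equal to $1$ on $B_\rho(x)$. Set $y:=v-\zeta(v-b)$.

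For $|a|<\frac12$, let $\pi_a(y):=(y-a)/|y-a|$. The restrictions $\pi_a|_{\Sp}$ are uniformly bi-Lipschitz, and $\int_{|a|<1/2}|y-a|^{-2}\dd a\le C$ for all $y\in\R^3$. By Fubini's theorem, for some $a$ the map $w:=(\pi_a|_{\Sp})^{-1}\circ\pi_a(y)$ lies in $H^1(\omega,\Sp)$ and satisfies $\int_{\omega_r}|\nabla w|^2\le C\int_{\omega_r}|\nabla y|^2$. It equals $v$ outside $\omega_r$.

The last two terms of $\mathcal E$ increase by at most $2\int_{\omega_r}(|Hv+f|+\|H\|)$ when $v$ is replaced by $w$. Thus, with $G:=\kappa^2+\|H\|+|Hv+f|\in L^2(\omega)$, minimality and Young's inequality give
\[
\int_{\omega_\rho}|\nabla v|^2\le C\int_{\omega_r\setminus\omega_\rho}|\nabla v|^2+\frac C{(r-\rho)^2}\int_{\omega_r}|v-b|^2+C\int_{\omega_r}G
\]
with an absolute constant $C$. Hole filling and iteration \cite[Lemma~6.1]{Giusti} remove the first term on the right when $r=2\rho$. We then apply the Sobolev--Poincar\'e inequality in Lipschitz charts. Extending $F:=|\nabla v|$ and $G$ by zero, we obtain, for all small discs in $\R^2$,
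\[
\fint_{B_\rho}F^2\le C_0\Big(\fint_{B_{C_0\rho}}F\Big)^2+C_0\fint_{B_{C_0\rho}}G,\qquad C_0=C_0(\omega).
\]
By Gehring's lemma \cite[Theorem~6.6]{Giusti}, there is $p\in(2,4)$, depending only on $C_0$, such that $\|F\|_{L^p}^2\le C(\|F\|_{L^2}^2+\|G\|_{L^{p/2}})$.

Finally, $\mathrm d\mathcal E(v)$ vanishes on $\varphi-(v\cdot\varphi)v$ for smooth $\varphi$, and $\mathrm d\mathcal E(v)(\psi v)=\int\lambda\psi$. This gives \eqref{eq:EL} by density.
\end{proof}

We record two elementary facts. First, if $\F_0(v_j)\to m_0$, then a subsequence converges strongly in $H^1$ to an element of $\Z_0$, because the lower-order terms of $\F_0$ are weakly continuous. In particular, $\Z_0$ is compact. Second, by the Gagliardo--Nirenberg inequality, for $q>1$ and $\|\lambda\|_{L^q(\omega)}\le K$,
\begin{equation}\label{eq:form}
\int_\M|\lambda||w|^2\le\frac14\|\nabla_\omega w\|^2+C_{q,K}\|w\|^2 .
\end{equation}
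For $z\in H^1(\omega,\Sp)$, we write $\lambda_z:=|\nabla z|^2+2\kappa\curl_\omega z\cdot z+(1+\kappa^2)z_3^2$.

The next proposition is the main step. The average $\bar V$ of a unit vector field is not a unit vector field, so we compare $V$ with the minimizer of a penalized problem instead.

\begin{proposition}\label{prop:key}
There is $\eta_0>0$ such that, for every $V\in H^1(\M,\Sp)$ with $\F_\e(R_\e V)\le m_0+\eta_0$, there is $v\in H^1(\omega,\Sp)$ with
\begin{equation}\label{eq:key}
\F_\e(R_\e V)\ge\J_\e(v)+2c\|V-v\|_\e^2-C\e^{3/2}\|\tilde V\|_\e\ge\J_\e(v)+c\|V-v\|_\e^2-C'\e^3 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $q\in(1,p/2)$. By Lemma~\ref{lem:reg}, $K:=1+\sup_{z\in\Z_0}\|\lambda_z\|_{L^q}$ is finite. Set $\Lambda:=4\kappa^2+C_{q,K}+1$, and let $v$ minimize $\J_\e+\frac\Lambda2\|\cdot-\bar V\|^2$ in $H^1(\omega,\Sp)$. By \eqref{eq:J}, Lemma~\ref{lem:reg} applies. Hence $\|v\|_{W^{1,p}}\le C$ and, for $\varphi\in H^1(\omega,\R^3)$,
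\begin{gather}
A_\e(v,\varphi)+\Lambda\langle v-\bar V,\varphi\rangle=\int_\omega\lambda\,v\cdot\varphi,\label{eq:EL2}\\
\lambda=\lambda_v+2(\kappa_\e-\kappa)\curl_\omega v\cdot v+\big(\overline{H_\e v}+\Lambda(v-\bar V)\big)\cdot v .\notag
\end{gather}

We claim that $\|\lambda\|_{L^q}\le K$ if $\e$ and $\eta_0$ are small. Otherwise, there are counterexamples $V_j,v_j,\lambda_j$ with $\e_j\to0$ and $\limsup\F_{\e_j}(R_{\e_j}V_j)\le m_0$. By \eqref{eq:A} and \eqref{eq:P}, a subsequence of $V_j$ converges in $L^2$ to some $z\in\Z_0$. Comparing $v_j$ with $z$, we get
\[
\F_0(v_j)+\tfrac\Lambda2\|v_j-\bar V_j\|^2\le m_0+o(1).
\]
Thus $v_j\to z$ in $H^1$ and, by the bound in $W^{1,p}$, in $W^{1,2q}$. Since $\|H_{\e_j}v_j\|\to0$, we conclude that $\lambda_j\to\lambda_z$ in $L^q$. This contradicts the choice of $K$.

Let $w:=V-v$. Then $\bar w=\bar V-v$, $\tilde w=\tilde V$, and $2v\cdot w=-|w|^2$. Testing \eqref{eq:EL2} with $\bar w$ gives $A_\e(v,\bar w)=\Lambda\|\bar w\|^2-\frac12\int_\M\lambda|w|^2$. Therefore
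\[
\F_\e(R_\e V)-\J_\e(v)=\frac12A_\e(w,w)-\frac12\int_\M\lambda|w|^2+\Lambda\|\bar w\|^2+A_\e(v,\tilde V).
\]
We use \eqref{eq:A}, \eqref{eq:form}, and $\|\bar w\|^2\ge\|w\|^2-\e^2\|\nabla_\e w\|^2$. The sum of the first three terms on the right is then at least $(\frac18-\Lambda\e^2)\|\nabla_\e w\|^2+\|w\|^2$. The last term is bounded by \eqref{eq:P}. This proves the first inequality in \eqref{eq:key}, and the second follows from $\|\tilde V\|_\e\le\|w\|_\e$.
\end{proof}

Next, we show that a boundary layer lowers the energy by an amount of order $\e^3$.

\begin{proposition}\label{prop:sharp}
If $\omega$ is a polygon, then $\min\J_\e-\min\F_\e\ge c\e^3$.
\end{proposition}

\begin{proof}
It suffices to prove such a bound along a subsequence of any sequence $\e\to0$. Let $v=v_\e$ minimize $\J_\e$. By Lemma~\ref{lem:reg}, we may assume that $v_\e\to z$ uniformly on $\overline\omega$, with $z$ continuous.

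On $\bd$, set $b(z):=z_3n+(z\cdot n)e_3$. Then
\[
|z\times b(z)|^2=z_3^2+(z\cdot n)^2-4z_3^2(z\cdot n)^2 .
\]
This vanishes only if $z=\pm e_3\times n$ or $z=(\pm n\pm e_3)/\sqrt2$, and in each case $z$ determines $\pm n$. So it cannot vanish at a vertex for both adjacent sides. Writing $\Pi_z:=\mathrm{Id}-z\otimes z$, we find an open segment $\Sigma$, relatively compact in a side, and a vector $b_0$ such that $\Pi_zb_0\cdot b(z)\ge c$ on $\Sigma$.

Choose Cartesian coordinates with $\Sigma\subset\{x_2=0\}$ and $\omega$ locally on the side $x_2>0$. Take nonzero, nonnegative functions $\eta\in C_c^\infty(\Sigma)$ and $\zeta\in C_c^\infty(1,2)$, and set
\[
\psi:=\eta(x_1)\zeta(x_2/\e)\Pi_vb_0 .
\]
Then $\psi\cdot v=0$, $|\psi|\le C$, $\|\psi\|\le C\e^{1/2}$, and $\|s\psi\|_\e\le C\e^{-1/2}$. As $\psi$ vanishes on $\bd$, \eqref{eq:ibp} and the first bound in \eqref{eq:B} give $A_\e(v,s\psi)=B_\e(v,s\psi)+O(\e^{3/2})$.

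In \eqref{eq:B2}, the absolutely continuous parts of $\nabla(\chi v_3)$ and $\dv(\chi v')$ contribute $O(\e^{3/2})$. Hence
\[
A_\e(v,s\psi)=-\frac\e{12}\int_\bd b(v)(y)\cdot\int_{\R^2}\gamma(h)\psi(y+\e h)\dd h\dd\mathcal H^1(y)+O(\e^{3/2}).
\]
By dominated convergence, the double integral tends to $\int\gamma(h)\zeta(h_2)\dd h\int_\Sigma\eta\,\Pi_zb_0\cdot b(z)>0$. Thus $A_\e(v,s\psi)\le-c\e$.

For $0<t<1$, let $V:=(v+ts\psi)/(1+t^2s^2|\psi|^2)^{1/2}$. This field is $\Sp$-valued, and $\|V-v-ts\psi\|_\e\le Ct^2\e^{-1/2}$. Consequently,
\[
\F_\e(R_\e V)-\J_\e(v)=A_\e(v,V-v)+\tfrac12A_\e(V-v,V-v)\le-ct\e+Ct^2\e^{-1}.
\]
We conclude by taking $t$ to be a small multiple of $\e^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $u_\e=R_\e V$ be a minimizer. Since $\F_\e(u_\e)\le\min\J_\e\le m_0+C\de$, Proposition~\ref{prop:key} applies, and (i) follows from \eqref{eq:key}. If $\omega$ is a polygon, then \eqref{eq:key} and Proposition~\ref{prop:sharp} give $\|\tilde V\|_\e\ge c\e^{3/2}$. As $\|V-v\|_\e\ge\|\tilde V\|_\e$ for every $s$-independent $v$, this proves (ii).

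For (iii), let $v^\perp:=e_3\times v$. We have $\|R_\e v-v-\kappa\e sv^\perp\|_*\le C\e^2\|v\|_{H^1}$. By Lemma~\ref{lem:B},
\[
\frac12\langle H_\e v,v\rangle=\e\Q_\e(v)+\frac{\kappa\e^2}{12}X+O(\e^2\de)\|v\|_{H^1}^2,
\]
where
\[
X:=\int\chi v^\perp\cdot\gamma_\e*\nabla(\chi v_3)=-\int\chi v_3\,\gamma_\e*\dv(\chi v^\perp).
\]
Adding the two expressions for $X$, we obtain
\begin{align*}
2X={}&\int_\omega\nabla v_3\cdot\gamma_\e*(\chi v^\perp)-\dv v^\perp\,\gamma_\e*(\chi v_3)\\
&-\int_\bd n(x)\cdot\int_\omega\gamma_\e(x-y)\big(v_3(x)v^\perp(y)-v^\perp(x)v_3(y)\big)\dd y\dd\mathcal H^1(x).
\end{align*}
Note that $\int\gamma_\e(h)|h|^{1/2}\dd h=C\e^{1/2}$ and $\nabla v_3\cdot v^\perp-v_3\dv v^\perp=\curl_\omega v\cdot v$. By \eqref{eq:trace}, the first line equals $\int_\omega\curl_\omega v\cdot v+O(\e^{1/2})\|v\|_{H^1}^2$. The bracket in the second line is at most $2|v(x)||v(x)-v(y)|$ in modulus, and \eqref{eq:trace} gives $\|Ev(\cdot+h)-Ev\|_{L^2(\bd)}\le C|h|^{1/2}\|v\|_{H^1}$. So the second line is $O(\e^{1/2})\|v\|_{H^1}^2$. Inserting this in \eqref{eq:J} proves \eqref{eq:Jexp}.
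\end{proof}

\section{The development by Gamma-convergence: Proof of Theorem~\ref{thm:2}}\label{sec:4}

We first prove that $\F_0$ grows at least like a power of the distance from $\Z_0$. The reduction to a finite-dimensional analytic function is due to Simon \cite{Simon}; see \cite{ENS} for its use in quantitative stability. We penalize finitely many modes, which lets us treat all of $H^1(\omega,\Sp)$ although this space is not a Banach manifold. We need two known results.
\begin{itemize}
\item On a bounded Lipschitz domain, the Neumann operator $1-\Delta$ is an isomorphism from $W^{1,p}$ onto $(W^{1,p'})^*$ for all $p>2$ close to $2$ \cite{Groger}. We decrease the exponent of Lemma~\ref{lem:reg} accordingly.
\item If $g$ is real analytic near $a_0\in\R^k$ and $g(a_0)=0$, then $|g(a)|\ge c\dist(a,g^{-1}(0))^N$ near $a_0$, for some $c,N>0$ \cite{Loj}.
\end{itemize}

\begin{proposition}\label{prop:Loj}
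There is $N\ge2$ such that $\F_0(v)-m_0\ge c\dist_{H^1}(v,\Z_0)^N$ for all $v\in H^1(\omega,\Sp)$ with $\F_0(v)\le m_0+\eta_0+1$.
\end{proposition}

\begin{proof}
The set $\Z_0$ is compact, and minimizing sequences approach it in $H^1$. It is therefore enough to prove the inequality near each $z\in\Z_0$.

By \eqref{eq:form}, there is $\Lambda>0$ such that the forms $\int\frac12|\nabla\psi|^2+(\Lambda-\lambda_z)\psi^2$ and $A(w,w)+\int(\Lambda-\lambda_z)|w|^2$ are coercive on $H^1(\omega)$ and $H^1(\omega,\R^3)$, respectively. Let $\Pi$ be the $L^2$-orthogonal projection onto the span of the first $M$ Neumann eigenfunctions, acting componentwise. For $M$ large, the form
\[
S_\lambda(w):=A(w,w)+\Lambda\|\Pi w\|^2-\int_\omega\lambda|w|^2
\]
is coercive for $\lambda=\lambda_z$. Coercivity is stable under perturbations of the coefficients that are small in $L^{p/2}$.

For $v\in W^{1,p}(\omega,\R^3)$ and $a$ in the range of $\Pi$, set $\rho:=|v|^2-1$ and
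\begin{align*}
\lambda(v,a)&:=|\nabla v|^2+2\kappa\curl_\omega v\cdot v+(1+\kappa^2)v_3^2+\Lambda(\Pi v-a)\cdot v,\\
\Phi(v,a)\varphi&:=A(v,\varphi)+\Lambda\langle\Pi v-a,\varphi\rangle+\int_\omega\big(\Lambda\rho-\lambda(v,a)\big)v\cdot\varphi .
\end{align*}
The space $L^{p/2}$ embeds compactly in $(W^{1,p'})^*$, so $\Phi$ is a continuous polynomial map into $(W^{1,p'})^*$. By \eqref{eq:EL}, $\Phi(z,\Pi z)=0$. The derivative $D:=D_v\Phi(z,\Pi z)$ is a compact perturbation of $1-\Delta$, hence Fredholm of index zero. For $\psi\in H^1(\omega)$, a direct computation gives
\begin{equation}\label{eq:rho}
\Phi(v,a)(\psi v)=\int_\omega\frac12\nabla\rho\cdot\nabla\psi+\big(\Lambda|v|^2-\lambda(v,a)\big)\rho\psi .
\end{equation}
Suppose that $D\phi=0$. Differentiating \eqref{eq:rho} at $z$ in the direction $\phi$ and choosing $\psi=z\cdot\phi$, we get $z\cdot\phi=0$. Then $0=(D\phi)\phi=S_{\lambda_z}(\phi)$, so $\phi=0$. Thus $D$ is an isomorphism.

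The analytic implicit function theorem yields an analytic map $a\mapsto v_a\in W^{1,p}$, defined near $\Pi z$, with $\Phi(v_a,a)=0$ and $v_{\Pi z}=z$. Choosing $\psi=\rho$ in \eqref{eq:rho} shows that $|v_a|=1$ for $a$ close to $\Pi z$. The function
\[
g(a):=\F_0(v_a)-m_0+\tfrac\Lambda2\|\Pi v_a-a\|^2
\]
is analytic and nonnegative. It vanishes at $\Pi z$, and $g(a)=0$ implies $v_a\in\Z_0$.

Let $v\in H^1(\omega,\Sp)$ be close to $z$, and set $a:=\Pi v$ and $w:=v-v_a$. From $\Phi(v_a,a)w=0$ and $2v_a\cdot w=-|w|^2$, we obtain
\[
\F_0(v)-m_0=g(a)+\tfrac12S_{\lambda(v_a,a)}(w)\ge g(a)+c\|w\|_{H^1}^2 .
\]
By \L{}ojasiewicz's inequality, there is a zero $a_0$ of $g$ with $|a-a_0|\le Cg(a)^{1/N}$, where we may take $N\ge2$. Hence
\[
\|v-v_{a_0}\|_{H^1}\le\|w\|_{H^1}+C|a-a_0|\le C(\F_0(v)-m_0)^{1/N}.\qedhere
\]
\end{proof}

We now expand $\Q_\e$.

\begin{proposition}\label{prop:Q}
Uniformly on bounded subsets of $H^1\cap L^\infty(\omega,\R^3)$, we have $\Q_\e=|\ln\e|(\F_1+o(1))$. If \eqref{eq:D} holds, then $\Q_\e=|\ln\e|\F_1+\F_2+o(1)$ in the same sense.
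\end{proposition}

\begin{proof}
Let $(f,g)$ be one of the pairs in \eqref{eq:Q}. Then $f$ is bounded in $L^2$, $g$ is bounded in $L^\infty$, and
\[
|g(x)-g(y)|\le C|v(x)-v(y)|+C|n(x)-n(y)| .
\]
The kernels $K_\e(r)$ increase to $K_0(r):=1/(4\pi r)$ as $\e\to0$. The function $\int_\bd K_0(|\cdot-y|)\dd\mathcal H^1(y)$ grows only logarithmically at $\bd$, so it belongs to $L^2(\omega)$. Hence the terms of $\I_\e$ involving $f$ converge uniformly to those of $\I_0$. The remaining term is
\begin{equation}\label{eq:bb}
\int_\bd g(x)^2\int_\bd K_\e(|x-y|)-\frac12\int_\bd\int_\bd K_\e(|x-y|)|g(x)-g(y)|^2 .
\end{equation}

Parametrize a component of $\bd$, of length $L$, by arclength, and set $\Theta(r):=\int_0^L|n(a+r)-n(a)|^2\dd a$. Then $\Theta(r)\to0$ as $r\to0$. Since $d$ and $|x-y|$ are comparable on each component, \eqref{eq:D} means that $\int_0^1\Theta(r)\dd r/r<\infty$ for each component.

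The double integral of $K_\e|n(x)-n(y)|^2$ over a component is at most $C\int_0^LK_\e\Theta=o(|\ln\e|)$. Moreover, $v$ is bounded in $H^{1/2}(\bd)$, and $K_0(r)-K_\e(r)\le C\e r^{-2}$. Thus the second term of \eqref{eq:bb} is $o(|\ln\e|)$, and under \eqref{eq:D} it converges uniformly to the same expression with $K_0$.

For the first term, we use $\int_I\int_I\ln|s-s'|=-\frac32$ to compute
\[
\int_{-L/2}^{L/2}K_\e(|h|)\dd h=\frac1{2\pi}\int_I\int_I\operatorname{arsinh}\frac L{2\e|s-s'|}=\frac1{2\pi}\Big(|\ln\e|+\ln L+\frac32\Big)+o(1).
\]
It remains to study
\[
\beta_\e(x):=\int_\bd\big(K_\e(|x-y|)-K_\e(d(x,y))\big)\dd\mathcal H^1(y),
\]
which is nonnegative and increases as $\e\to0$. Let $x,y$ have parameters $a$ and $a+h$, with $0<h\le L/2$, and let $r:=|x-y|$. Then
\[
K_\e(r)-K_\e(h)\le CK_\e(h)\frac{h^2-r^2}{h^2},\qquad h^2-r^2=\frac12\int_a^{a+h}\!\!\int_a^{a+h}|n(b)-n(b')|^2\dd b\dd b' .
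\]
Integrating in $a$ and $h$, and summing over the components, we get
\[
\|\beta_\e\|_{L^1(\bd)}\le C+C\sum\int_0^{L/2}\frac{K_\e(h)}h\int_0^h\Theta(\varrho)\dd\varrho\dd h .
\]
The right-hand side is always $o(|\ln\e|)$, and it is bounded under \eqref{eq:D}. In the latter case, $\beta_\e$ converges in $L^1(\bd)$ by monotone convergence.

We have shown that $\I_\e(f,g)=\frac{|\ln\e|}{2\pi}\int_\bd g^2+o(|\ln\e|)$, and that the remainder equals $\I_0(f,g)+o(1)$ under \eqref{eq:D}. The proposition follows from \eqref{eq:Q}.
\end{proof}

The condition on the normal is also necessary for the second expansion.

\begin{proposition}\label{prop:nec}
If \eqref{eq:D} fails, then $\Q_\e(e_3)-|\ln\e|\F_1(e_3)\to+\infty$.
\end{proposition}

\begin{proof}
We have $\int_I\int_I\frac t2e^{-t|s-s'|}=1-\int_0^1e^{-rt}\dd r$. By \eqref{eq:Fourier} and the formula for the Poisson kernel,
\[
-4\Q_\e(e_3)=\int_{\R^2}j_\e(h)\int_{\R^2}|\chi(x+h)-\chi(x)|\dd x\dd h,\qquad j_\e(h):=\int_0^1\frac{r\dd r}{2\pi(|h|^2+\e^2r^2)^{3/2}} .
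\]
Let $\#(x,h)$ be the number of points of $\bd$ on the segment $[x,x+h]$. By the area formula, $\int\#(x,h)\dd x=\int_\bd|n\cdot h|$. Hence
\[
\int_{|h|<1}j_\e(h)\int\#(x,h)\dd x\dd h=\frac{\mathcal H^1(\bd)}\pi|\ln\e|+O(1)=-4|\ln\e|\F_1(e_3)+O(1).
\]
Setting $D(x,h):=\#(x,h)-|\chi(x+h)-\chi(x)|\ge0$, we obtain
\[
4\big(\Q_\e(e_3)-|\ln\e|\F_1(e_3)\big)=\int_{|h|<1}j_\e(h)\int D(x,h)\dd x\dd h+O(1).
\]
As $j_\e$ increases to $1/(4\pi|h|^3)$, it suffices to show that $\iint_{|h|<1}D(x,h)|h|^{-3}=\infty$.

Since \eqref{eq:D} fails, there is a chart in which $\bd$ is the graph of an $\ell$-Lipschitz function $f$ and $\int_J\int_J|f'(b)-f'(b')|^2/|b-b'|=\infty$ for some compact interval $J$. For $x=(a,x_2)$ and small $h=(h_1,mh_1)$, with $h_1>0$ and $|m|\le\ell$, the integral of $D$ in $x_2$ over the chart is
\[
\int_a^{a+h_1}|f'-m|-\Big|\int_a^{a+h_1}(f'-m)\Big| .
\]
We have $\int_{-\ell}^\ell|y-m|\dd m=y^2+\ell^2$ for $|y|\le\ell$. Integration in $h_2=mh_1$ therefore gives
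\[
\frac12\int_a^{a+h_1}\!\!\int_a^{a+h_1}|f'(b)-f'(b')|^2\dd b\dd b' .
\]
Finally, we integrate against $h_1^{-3}\dd a\dd h_1$. Each pair $b,b'\in J$ at a small distance $r$ receives the weight $\int_r^{h_0}(h_1-r)h_1^{-3}\dd h_1\ge c/r$, where $h_0>0$ depends on the chart. So the integral diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Set $\theta:=1/(N-1)$. Let $u=R_\e V$ satisfy $\F_\e(u)\le m_0+\eta_0$, let $v$ be given by Proposition~\ref{prop:key}, and let $z\in\Z_0$ be nearest to $v$ in $H^1$. The field $v$ is bounded in $H^1$, and $\F_0(v)\le m_0+\eta_0+C\de$. By Lemma~\ref{lem:B}, $\e|\Q_\e(v)-\Q_\e(z)|\le C\de\|v-z\|_{H^1}$. Hence \eqref{eq:Jexp} and Proposition~\ref{prop:Loj} give
\[
\J_\e(v)\ge m_0+\e\Q_\e(z)+c\|v-z\|_{H^1}^N-C\de\|v-z\|_{H^1}-C\e^2 .
\]
We combine this with \eqref{eq:key}, the bound $\|V-v\|_\e\le C$, and Young's inequality to obtain
\begin{equation}\label{eq:master}
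\F_\e(u)\ge m_0+\e\Q_\e(z)+c\|u-R_\e z\|_\e^N-C\de^{1+\theta}.
\end{equation}
On the other hand, by \eqref{eq:Jexp},
\begin{equation}\label{eq:upper}
\F_\e(R_\e z)=m_0+\e\Q_\e(z)+O(\e^2)\quad\text{uniformly for }z\in\Z_0 .
\end{equation}
These two relations prove (i), because $1+\theta=N\theta$.

For (ii) and (iii), the fields $R_\e z$ are recovery sequences by \eqref{eq:upper} and Proposition~\ref{prop:Q}. For the lower bounds, let $u_\e\rightharpoonup u$, and suppose that the quotient in question is bounded above along a subsequence. Then $\F_\e(u_\e)\le m_0+C\de$, and \eqref{eq:master} provides $z_\e\in\Z_0$ with $\|u_\e-R_\e z_\e\|_\e\to0$. By the compactness of $\Z_0$, we have $u\in\Z_0$ and $z_\e\to u$ in $H^1$. Since $\de^{1+\theta}=o(\e)$, \eqref{eq:master} and Proposition~\ref{prop:Q} yield
\[
\frac{\F_\e(u_\e)-m_0}\de\ge\F_1(z_\e)+o(1)
\]
and, under \eqref{eq:D},
\[
\frac{\F_\e(u_\e)-m_0-m_1\de}\e\ge|\ln\e|\big(\F_1(z_\e)-m_1\big)+\F_2(z_\e)+o(1).
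\]
The functional $\F_1$ is continuous on $\Z_0$. So is $\F_2$, as a uniform limit of continuous functionals. This proves the lower bound in (ii). In (iii), the first term on the right is nonnegative and bounded, which forces $u\in\Z_1$ and gives the lower bound. Minimizers are bounded in $H^1$, so the statements on minima and cluster points follow.

In (iv), $\Z_0$ is the set of in-plane unit vectors $e$. By \eqref{eq:Q}, the restriction of $\Q_\e$ to constants has trace zero. By symmetry, $\Q_\e(e)=-\frac12\Q_\e(e_3)$ for all $e\in\Z_0$, and likewise for $\F_1$. The claim follows from (i) and Proposition~\ref{prop:nec}.
\end{proof}

\section{The time-dependent case: Proof of Theorem~\ref{thm:3}}\label{sec:5}

We use a relative energy, as in \cite{DuSu,DIP}, with a reference field that contains the initial layer. In this section, the constants may depend on $\alpha,T,p,z$, and a subscript $t$ denotes the time derivative.

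Let $V:=R_\e^{-1}u_\e$. By \eqref{eq:EI} and \eqref{eq:A}, $\|V\|_\e\le C$. We test \eqref{eq:LLG} with $\eta(t)u_\e\times R_\e\psi$, for smooth $\eta$ and $\psi$, and argue by density. For almost all $t$ and all $\psi\in H^1\cap L^\infty(\M,\R^3)$, this gives
\begin{gather}
\langle\alpha V_t+V\times V_t,\psi\rangle+A_\e(V,\psi)=\int_\M\lambda_V\,V\cdot\psi,\label{eq:V}\\
\lambda_V:=|\nabla_\e V|^2+2\kappa\sum_{i=1}^2\big((e_i+c_i)\times\partial_iV\big)\cdot V+(1+\kappa^2)V_3^2+H_\e V\cdot V .\notag
\end{gather}
In the same way, $z$ satisfies \eqref{eq:V} with $A$ and $\lambda_z\in H^1(0,T;L^{p/2}(\omega))$ in place of $A_\e$ and $\lambda_V$. This holds for all $\psi\in H^1(\M,\R^3)$, since only $\bar\psi$ enters.

Let $\phi(\tau,s)$ be the complex solution of
\[
(\alpha+i)\partial_\tau\phi=\partial_s^2\phi,\qquad\partial_s\phi(\tau,\pm\tfrac12)=0,\qquad\phi(0,s)=-\kappa s .
\]
It has the form $\sum_{k\text{ odd}}a_ke^{-\pi^2k^2\tau/(\alpha+i)}\sin(k\pi s)$ with $|a_k|\le Ck^{-2}$. Hence, with norms taken on $I$,
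\begin{equation}\label{eq:phi}
\|\phi\|_\infty+\|\partial_s\phi\|_2+\tau^{1/2}\|\partial_\tau\phi\|_\infty+\tau^{1/4}\|\partial_\tau\phi\|_2+\tau^{3/4}\|\partial_s\partial_\tau\phi\|_2\le Ce^{-c\tau}.
\end{equation}
With $\tau:=t/\e^2$ and $b:=e_3\times u^0$, we define
\[
Y=Y_\e:=\e\big(\operatorname{Re}\phi\;b+\operatorname{Im}\phi\;u^0\times b\big),\qquad U:=z+Y,\qquad w:=V-U .
\]
Then $Y\cdot u^0=0$ and $\alpha Y_t+u^0\times Y_t=\e^{-2}\partial_s^2Y$. Also $|w|\le C$ and $\|w(0)\|_\e\le C\e$.

For $\psi\in H^1(\M,\R^3)$, the field $U$ satisfies
\begin{gather}
\langle\alpha U_t+U\times U_t,\psi\rangle+A_\e(U,\psi)=\int_\M\lambda_zU\cdot\psi+\langle r_1,\psi\rangle+r_2(\psi),\label{eq:U}\\
r_1:=Y\times U_t+(z-u^0)\times Y_t,\qquad r_2(\psi):=A(Y,\psi)+P_\e(U,\psi)-\int_\M\lambda_zY\cdot\psi .\notag
\end{gather}
Set
\[
g_1(t):=\sup_s\|U_t\|_{W^{1,p}(\omega)},\qquad g_2(t):=\int_I\|U_t\|_{L^\infty(\omega)}^2\dd s,\qquad\rho:=\tfrac12(|U|^2-1).
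\]
Note that $\rho_t=z_t\cdot Y+(z-u^0+Y)\cdot Y_t$ and $\|z-u^0\|_\infty\le C\sqrt t=C\e\sqrt\tau$. From \eqref{eq:phi} and \eqref{eq:P}, we obtain
\begin{equation}\label{eq:res}
\begin{gathered}
\int_0^T\big(g_1+g_2+\e^{-1}e^{-c\tau}g_1\big)\dd t\le C,\qquad\int_0^T\big(\|r_1\|^2+\|\rho_t\|_\infty\big)\dd t\le C\e^2,\\
\sup_t\|r_2\|_{-*}+\int_0^T\|\partial_tr_2\|_{-*}\dd t\le C\de,
\end{gathered}
\end{equation}
where $\|\cdot\|_{-*}$ is the norm dual to $\|\cdot\|_*$.

\begin{proposition}\label{prop:rel}
Let $\mathcal R:=\frac12A_\e(w,w)-\frac12\int_\M\lambda_z|w|^2+r_2(w)$. For almost all $t$,
\begin{equation}\label{eq:rel}
\begin{split}
\mathcal R(t)+\alpha\int_0^t\|w_t\|^2\le\mathcal R(0)+\int_0^t\Big(&\langle w\times w_t,U_t\rangle-\int_\M(\lambda_V-\lambda_z)V\cdot U_t\\
&-\frac12\int_\M\partial_t\lambda_z|w|^2-\langle r_1,w_t\rangle+(\partial_tr_2)(w)\Big).
\end{split}
\end{equation}
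\end{proposition}

\begin{proof}
Write \eqref{eq:U} as $A_\e(U,\psi)-\ell(\psi)=\langle f,\psi\rangle$, where
\[
\ell(\psi):=\int_\M\lambda_zU\cdot\psi+r_2(\psi),\qquad f:=r_1-\alpha U_t-U\times U_t .
\]
We have $U\in W^{1,1}(0,T;H^1)$, $\ell\in W^{1,1}(0,T;(H^1)^*)$, and $f\in L^2(0,T;L^2)$. The field $w$ is bounded and weakly continuous in $H^1$, with $w_t\in L^2(0,T;L^2)$. Mollifying $w$ in time, we see that the function below is absolutely continuous and that
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12A_\e(U,U)+A_\e(U,w)-\ell(w)\Big)=A_\e(V,U_t)+\langle f,w_t\rangle-\ell_t(w).
\]
We subtract the integral of this identity from \eqref{eq:EI}, and we evaluate $A_\e(V,U_t)$ by \eqref{eq:V}. In integrated form, the result is
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12A_\e(w,w)+\ell(w)\Big)+\alpha\|w_t\|^2\le\langle w\times w_t,U_t\rangle-\int_\M\lambda_VV\cdot U_t-\langle r_1,w_t\rangle+\ell_t(w).
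\]
Since $U\cdot w=-\rho-\frac12|w|^2$ and $\rho_t=U\cdot U_t$, adding $\frac{\mathrm d}{\mathrm dt}\int_\M\lambda_z\rho$ to both sides gives \eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We estimate the right-hand side of \eqref{eq:rel}. We use $\sup_s\|w\|_{L^2(\omega)}\le C\|w\|_\e$, together with the bound $\|\,|F||w|\,\|\le C\|w\|_*\sup_s\|F\|_{L^p(\omega)}$, which follows from the Sobolev inequality on each slice. First,
\begin{gather*}
|\langle w\times w_t,U_t\rangle|+|\langle r_1,w_t\rangle|\le\frac\alpha2\|w_t\|^2+Cg_2\|w\|_\e^2+C\|r_1\|^2,\\
\int_\M|\partial_t\lambda_z||w|^2\le C\|\partial_t\lambda_z\|_{L^{p/2}}\|w\|_*^2,\qquad|(\partial_tr_2)(w)|\le\de^{-1}\|\partial_tr_2\|_{-*}\big(\de^2+\|w\|_*^2\big).
\end{gather*}

Next, we split $V\cdot U_t=\rho_t+w\cdot U_t$. As $\lambda_V$ and $\lambda_z$ are bounded in $L^1(\M)$, the part containing $\rho_t$ contributes $O(\e^2)$ by \eqref{eq:res}. For the other part, set $y:=V-z=w+Y$. Pointwise,
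\[
|\lambda_V-\lambda_z-H_\e V\cdot V|\le C|\nabla_\e y|^2+C(1+|\nabla z|)\big(|\nabla_\omega y|+|y|+\e\big).
\]
We have $\|Y\|_*\le C\e$ and, by \eqref{eq:phi}, $\int_\M|\e^{-1}\partial_sY|^2|w|\le Ce^{-c\tau}\|w\|_\e$. Furthermore, $|w||\nabla_\omega V|\le C|\nabla_\omega w|+|w||\nabla_\omega U|$, so that $\|(w\cdot U_t)V\|_*\le Cg_1\|w\|_*$. By \eqref{eq:B},
\[
|\langle H_\e V,(w\cdot U_t)V\rangle|\le C\de\,g_1\|w\|_* .
\]
Altogether,
\[
\Big|\int_\M(\lambda_V-\lambda_z)\,w\cdot U_t\Big|\le Cg_1\big(1+\e^{-1}e^{-c\tau}\big)\big(\de^2+\|w\|_\e^2\big).
\]

By \eqref{eq:A}, \eqref{eq:form}, and \eqref{eq:res}, we have $\mathcal R\ge c\|w\|_\e^2-C\|w\|^2-C\de^2$ and $\mathcal R(0)\le C\de^2$. The term $C\|w\|^2$ is absorbed by means of $\|w(t)\|^2\le\|w(0)\|^2+2\int_0^t\|w\|\|w_t\|$. We arrive at
\[
\|w(t)\|_\e^2+\int_0^t\|w_t\|^2\le C\de^2+\int_0^tg\,\|w\|_\e^2,
\]
with $g\ge0$ bounded in $L^1(0,T)$ uniformly in $\e$. Gronwall's lemma gives the first estimate of the theorem. The second follows because $\|R_\e U-z\|_{H^1(\M)}\le C\e$.

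To prove optimality, let $\kappa=0$, and let $z\equiv e$ be an in-plane unit vector. Set $e^\perp:=e_3\times e$, and choose $e$ so that $(e\cdot n)(e^\perp\cdot n)$ does not vanish almost everywhere on $\bd$. Then there is $\zeta\in C^\infty(\overline\omega)$ with
\[
\mu_0:=\frac1{2\pi}\int_\bd\zeta\,(e\cdot n)(e^\perp\cdot n)\ne0 .
\]
Here $w=u_\e-e$. For $\psi:=\zeta e^\perp$, equation \eqref{eq:V} becomes
\[
B_\e(e,\psi)=-\langle\alpha w_t+e\times w_t,\psi\rangle-A(w,\psi)-\langle w\times w_t,\psi\rangle-B_\e(w,\psi)+\int_\M\lambda_V\,w\cdot\psi .
\]
By Proposition~\ref{prop:Q} and polarization, the left-hand side is $(\mu_0+o(1))\de$. By the estimate just proved and \eqref{eq:B}, the last three terms are $o(\de)$ in $L^1(0,T)$. We multiply by $\eta\in C_c^\infty(0,T)$ with $\int\eta=1$ and integrate by parts in time. This gives
\[
(|\mu_0|+o(1))\,\de\le C\|u_\e-z\|_{L^\infty(0,T;H^1(\M))},
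\]
which completes the proof.
\end{proof}

\end{document}
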